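# The uniform stationary phase estimate by averaging a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Lee–Oh uniform stationary phase estimate for phases and amplitudes of limited smoothness. We substitute $x\mapsto x+t\nabla\Phi(x)$ and average over small $t$. The integral in $t$ is one-dimensional and has no stationary point, and the Jacobian is a polynomial in $t$. No cutoff in $x$ and no decomposition of the integral is needed. In a supplement we use the same identity to find the exact Hölder regularity that the estimate requires.

## 1. Introduction

Let $B_r\subset\mathbb R^d$ be the open ball of radius $r$ about the origin, let $B=B_1$, and fix $0<\epsilon<1$. For a real phase $\Phi$ on $B$ and an amplitude $\psi$ supported in $B_{1-\epsilon}$, put
$$
I(\lambda)=\int e^{i\lambda\Phi(x)}\psi(x)\,dx .
$$
For $r=m+\theta$ with $m$ a nonnegative integer and $0\le\theta<1$, let $C^r$ be the Hölder space $C^{m,\theta}$, or $C^m$ if $\theta=0$. Write $H\Phi$ for the Hessian, and set
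$$
\mathcal P_n=\sum_{|\beta|=2}\|D^\beta\Phi\|_{C^{n-2}(B)}\quad(n\ge2),\qquad
\mathcal A_r=\|\psi\|_{C^r(B)},\qquad
L=\inf_B|\det H\Phi| .
$$
Call $\Phi$ *admissible* if $\nabla\Phi$ is injective on $B$ and $L>0$.

### Known results

For admissible phases, Alazard, Burq and Zuily [1, Theorem 3] proved
$$
\lambda^{d/2}|I(\lambda)|\le \frac CL\,\bigl(1+\mathcal P_n^{d/2}\bigr)\,\mathcal A_r\qquad(\lambda\ge1) \tag{1}
$$
with $n=d+2$ and $r=d+1$. The best previous result that I know of is the main theorem of Lee and Oh.

**Theorem** (Lee–Oh [5, Theorem 1.2]). *Estimate (1) holds for every $n>d/2+1$ and $r=\lfloor d/2\rfloor+1$, with $C=C(d,n,\epsilon)$.*

(When $d=1$, the definition of $\mathcal P_n$ also requires $n\ge2$.)

Their proof cuts the integral into wave packets at scale $\lambda^{-1/2}$ and expands each packet in a Fourier series. It estimates the Fourier coefficients by a two-scale Hölder lemma and a case analysis of the terms in a Leibniz expansion. It then sums the packets by a lattice-sum lemma [5, Lemmas 2.1–2.3].

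I know of no other proof in the literature. The standard arguments integrate by parts in $x$, either directly [1], [4, Lemma 1] or after a dyadic decomposition [6, Appendix B]. They need at least $\lfloor d/2\rfloor+1$ integrations by parts. This uses at least $\lfloor d/2\rfloor+2$ derivatives of $\Phi$, which is more than the theorem allows.

### What is new

The main contribution is the proof, in Section 2, of the following statement.

**Theorem 1.** *Let $s>d/2$ and $s\ge1$. If $\Phi\in C^{s+1}(B)$ is admissible and $\psi\in C^s_c(B_{1-\epsilon})$, then*
$$
|I(\lambda)|\le C(d,s,\epsilon)\,L^{-1}\,\mathcal P_{s+1}^{d/2}\,\mathcal A_s\,\lambda^{-d/2}\qquad(\lambda>0). \tag{2}
$$

Taking $s=\min\{n-1,\lfloor d/2\rfloor+1\}$ gives the Lee–Oh theorem in full. The proof uses only changes of variables and the one-dimensional non-stationary phase lemma, which we also prove.

Section 3 is a supplement and is not needed for Theorem 1. Lee and Oh raise the question of the regularity threshold for (1), and the same method answers it.

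**Theorem 2.** *Let $d\ge2$, $n\ge2$ and $r\ge0$. Estimate (1) holds, with $C=C(d,n,r,\epsilon)$, for all admissible $\Phi\in C^n(B)$ and all $\psi\in C^r_c(B_{1-\epsilon})$ if and only if*
$$
r\ge d/2,\qquad n\ge d/2+1,\qquad n>2 .
$$

### Borrowed ideas

The normalization of $\Phi$ and the final substitution $\xi=\nabla\Phi(x)$ are from [1]. The lemma below is classical: it combines integration by parts [7, Chapter VIII] with the half-period shift for Hölder functions, which is also used in [5]. Our substitution is a real counterpart of the contour shift $x\mapsto x+it\nabla\Phi(x)$ in the method of steepest descent. Reductions to one-dimensional integrals, along rays or in directions selected by the gradient, appear in other settings in Greenblatt's work [2, 3]. I have not seen the averaged identity (3) below used before.

## 2. Proof of Theorem 1

We use two elementary facts about Hölder norms on an interval. First, $\|fg\|_{C^r}\le C_r\|f\|_{C^r}\|g\|_{C^r}$. Second, if $f\ge\frac12$, then $\|1/f\|_{C^r}$ is bounded in terms of $r$ and $\|f\|_{C^r}$.

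**Lemma.** *Let $s\ge1$. Let $\varphi$ be a real function on $[-1,1]$ with $\varphi'\ge\frac12$ and $\|\varphi'\|_{C^s}\le K$. Then for $a\in C_c^s(-1,1)$ and $\mu\ge0$,*
$$
\Bigl|\int e^{i\mu\varphi(t)}a(t)\,dt\Bigr|\le C(s,K)\,\|a\|_{C^s}\,(1+\mu)^{-s}.
$$

*Proof.* We may assume $\mu\ge1$ and $\|a\|_{C^s}=1$. Write $s=m+\theta$ with $m=\lfloor s\rfloor$. An integration by parts gains a factor $i/\mu$ and replaces $a$ by $(a/\varphi')'$, which has one derivative fewer. After $m$ such steps we have $(i/\mu)^m\int e^{i\mu\varphi}b\,dt$, where $b\in C_c^\theta(-1,1)$ has norm $O(1)$.

Now substitute $u=\varphi(t)$. Since $\varphi^{-1}$ is $2$-Lipschitz, the function $g=(b/\varphi')\circ\varphi^{-1}$, extended by zero, has $C^\theta(\mathbb R)$ norm $O(1)$. It is supported in an interval of length at most $2K$. Hence
$$
\int e^{i\mu\varphi}b\,dt=\int e^{i\mu u}g(u)\,du=\frac12\int e^{i\mu u}\bigl(g(u)-g(u+\pi/\mu)\bigr)\,du=O(\mu^{-\theta}).\qquad\square
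$$

*Proof of Theorem 1.* Implicit constants depend only on $d,s,\epsilon$. Both sides of (2) are homogeneous in $\psi$, and neither changes under $(\lambda,\Phi)\mapsto(k\lambda,\Phi/k)$ for $k>0$. So we may assume $\mathcal P_{s+1}=\mathcal A_s=1$. Then $H\Phi$ has operator norm at most $1$, so $\nabla\Phi$ is $1$-Lipschitz and $L\le1$. Put
$$
v=c\,\nabla\Phi,\qquad c=\frac{\epsilon}{2\,(1+\sup_B|\nabla\Phi|)},\qquad U=B_{1-\epsilon/2}.
$$
Then $|v|\le\epsilon/2$ and $\|Dv\|\le c\le\frac12$.

**Step 1: average a change of variables.** For $|t|\le1$, the map $x\mapsto x+tv(x)$ is an injective $C^1$ map from $U$ into $B$ with positive Jacobian. Its image contains every $y\in B_{1-\epsilon}$, because $x\mapsto y-tv(x)$ is a contraction of the closed ball $\{|x-y|\le\epsilon/2\}\subset U$. Therefore
$$
I(\lambda)=\int_U e^{i\lambda\Phi(x+tv(x))}\,\psi(x+tv(x))\,\det(\mathrm{Id}+tDv(x))\,dx\qquad(|t|\le1).
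$$
Multiply by a fixed $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$, and integrate in $t$. This gives
$$
I(\lambda)=\int_U J(x)\,dx,\qquad J(x)=\int e^{i\lambda\Phi(x+tv(x))}\,a_x(t)\,dt, \tag{3}
$$
where
$$
a_x(t)=\eta(t)\,\psi(x+tv(x))\,\det(\mathrm{Id}+tDv(x)).
$$

**Step 2: apply the lemma in $t$.** Fix $x\in U$, and write $\xi=\nabla\Phi(x)$ and $v=c\xi$. The determinant is a polynomial in $t$ of degree at most $d$ with bounded coefficients, and $|v|\le1$. Hence $\|a_x\|_{C^s}\lesssim1$.

If $\xi\ne0$, the phase of $J(x)$ is $\mu\varphi(t)$, where
$$
\mu=\lambda c|\xi|^2,\qquad \varphi(t)=\frac{\Phi(x+tv)}{c|\xi|^2}.
$$
With $\omega=\xi/|\xi|$, the chain rule gives
$$
\varphi'(0)=1,\qquad \varphi''(t)=c\,\langle H\Phi(x+tv)\,\omega,\omega\rangle. \tag{4}
$$
Thus $|\varphi''|\le\frac12$ and $\|\varphi''\|_{C^{s-1}}\lesssim1$. It follows that $\varphi'\ge\frac12$ on $[-1,1]$ and $\|\varphi'\|_{C^s}\lesssim1$. The lemma yields
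$$
|J(x)|\lesssim(1+\lambda c|\xi|^2)^{-s},
$$
and this bound is trivial if $\xi=0$.

**Step 3: integrate in $x$.** Since $\sup_B|\nabla\Phi|\le|\xi|+2$, we have $c|\xi|^2\ge\frac\epsilon8\min\{|\xi|^2,1\}$. Hence
$$
|I(\lambda)|\lesssim(1+\lambda)^{-s}+\int_B\frac{dx}{(1+\lambda|\nabla\Phi(x)|^2)^{s}}
\le\lambda^{-d/2}+\frac1L\int_{\mathbb R^d}\frac{d\xi}{(1+\lambda|\xi|^2)^{s}}
\lesssim\frac{\lambda^{-d/2}}{L}.
$$
The second inequality uses the injective substitution $\xi=\nabla\Phi(x)$. The third uses $s>d/2$ and $L\le1$. $\square$

This completes the proof of the Lee–Oh theorem.

## 3. Supplement: proof of Theorem 2

### Sufficiency

Put $s=d/2\ge1$. It is enough to treat $r=s$. We normalize $\mathcal P_n=\mathcal A_s=1$ as before, and must show $|I(\lambda)|\lesssim L^{-1}\lambda^{-d/2}$ for all $\lambda>0$. Constants may now depend on $n$.

Steps 1 and 2 did not use $s>d/2$, so we keep their notation and conclusions. By (4), we also have $\|\varphi'\|_{C^{n-1}}\lesssim1$. Fix $x\in U$ with $\xi\neq0$; this excludes at most one point. Put
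$$
\rho=\min\{|\xi|,1\},\qquad E(f)=\int e^{i\mu\varphi}f\,dt .
$$
Then $|v|\le\rho$, $\mu\gtrsim\lambda\rho^2$ and $J(x)=E(a_x)$. The substitution in Step 3 gives
$$
\int_U(1+\mu)^{-\sigma}dx\lesssim L^{-1}\lambda^{-d/2}\quad(\sigma>d/2),\qquad
\int_U\rho^{-\gamma}dx\lesssim L^{-1}\quad(0\le\gamma<d). \tag{5}
$$

The additional observation is that the segment $x+tv$ is short when $\xi$ is small. Let $\tau>0$ and $\|f\|_{C^\tau(B)}\lesssim1$. Taylor expansion at $t=0$ to degree $\lceil\tau\rceil-1$ gives
$$
f(x+tv)=Q(t)+R(t),\qquad \|R\|_{C^\tau[-1,1]}\lesssim\rho^\tau, \tag{6}
$$
where the polynomial $Q$ has bounded coefficients. Indeed, the top-order seminorm of $R$ is $O(|v|^\tau)$ by the chain rule, and the derivatives of $R$ of order less than $\tau$ vanish at $0$.

Apply (6) to $\psi$ with $\tau=s$. We get $a_x=b+\tilde a$, where $\|\tilde a\|_{C^s}\lesssim\rho^s$ and $b$ is $\eta$ times a polynomial of bounded degree with bounded coefficients. By the lemma,
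$$
|E(\tilde a)|\lesssim\rho^s\mu^{-s}\lesssim\lambda^{-d/2}\rho^{-d/2},
$$
and by (5) this term makes an acceptable contribution.

If $n>d/2+1$, the lemma also gives $|E(b)|\lesssim(1+\mu)^{-(n-1)}$, and (5) finishes the proof.

There remains the case $n=d/2+1>2$, in which $d\ge3$. Apply (6) to $\langle H\Phi\,\omega,\omega\rangle$ with $\tau=s-1>0$, and integrate (4). This gives
$$
\varphi'=p+w,\qquad \|w\|_{C^s}\lesssim\rho^{s-1},
$$
where $p-1$ is a polynomial of bounded degree with coefficients $O_d(c)$. Decreasing $\epsilon$ only weakens the hypothesis on $\psi$, so we may assume $p\ge\frac12$ on $[-1,1]$. Write $b=\varphi'b/p-wb/p$ and integrate by parts in the first term:
$$
E(b)=\frac i\mu\,E\bigl((b/p)'\bigr)-E(wb/p).
$$
The last term is $O(\rho^{s-1}\mu^{-s})$ by the lemma. The function $(b/p)'$, like $b$, lies in $C_c^\infty(-1,1)$ and has uniformly bounded derivatives of each order. We iterate $d$ times if $\mu\ge1$, and use the trivial bound if $\mu<1$. The result is
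$$
|E(b)|\lesssim(1+\mu)^{-d}+\rho^{s-1}\mu^{-s}\lesssim(1+\mu)^{-d}+\lambda^{-d/2}\rho^{-d/2-1}.
$$
Since $d/2+1<d$, (5) finishes the proof.

### Necessity

Let $q(x)=|x|^2/2$, and let $\lambda\to\infty$. Fix $\chi\in C_c^\infty(B_{1-\epsilon}\setminus\{0\})$ with $\int\chi=1$. We use the bound $\|e^{\pm i\lambda q}\|_{C^\tau(B)}\lesssim\lambda^\tau$ for $\tau\ge0$, and the expansion
$$
e^{i(u+\delta\sin u)}=e^{iu}+\tfrac\delta2\,(e^{2iu}-1)+O(\delta^2). \tag{7}
$$
Below, $\kappa>0$ is a small fixed constant. Each of the three phases satisfies $\mathcal P_n\lesssim1$ and $H\Phi=\mathrm{Id}+O(\kappa)$. It is therefore strictly convex and admissible, with $L\gtrsim1$.

*The condition $r\ge d/2$.* Take $\Phi=q$ and $\psi=e^{-i\lambda q}\chi$. Then $I(\lambda)=1$ and $\mathcal A_r\lesssim\lambda^r$. So (1) forces $r\ge d/2$.

*The condition $n\ge d/2+1$.* Take $\Phi=q+\kappa\lambda^{-n}\sin(\lambda q)$ and $\psi=\chi$. Use (7) with $u=\lambda q$ and $\delta=\kappa\lambda^{1-n}$. The terms $e^{iu}$ and $e^{2iu}$ contribute $O(\lambda^{-N})$ for every $N$, because $\nabla q\ne0$ on the support of $\chi$. Hence
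$$
I(\lambda)=-\tfrac\kappa2\,\lambda^{1-n}\,(1+o(1)),
$$
and (1) forces $n-1\ge d/2$.

*The condition $n>2$.* Only the case $d=n=2$ remains to be excluded. Take
$$
\Phi=\lambda^{-1}h(\lambda q),\qquad h(u)=u+\kappa\,\frac{\sin u}{1+u}.
$$
The eigenvalues of $H\Phi$ are $h'(u)$ and $h'(u)+2uh''(u)$, evaluated at $u=\lambda q$. Both are $1+O(\kappa)$. Let $\psi=\zeta(q)$, where $\zeta$ is a fixed smooth function with small support that equals $1$ near $0$. Polar coordinates and (7), with $\delta=\kappa/(1+u)$, give
$$
\lambda I(\lambda)=2\pi\int_0^\infty e^{ih(u)}\zeta(u/\lambda)\,du=-\pi\kappa\log\lambda+O(1).
$$
Here the two oscillating terms in (7) contribute $O(1)$ after one integration by parts, and the error term is integrable. So (1) fails for every $r$. $\square$
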